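# Completing the square: a short and tight analysis of dimensionality reduction for $k$-means, PCA and projective clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Schmidt and Sohler showed that a point set in $\mathbb R^d$ can be replaced by its projection on the first $\lceil 8j/\varepsilon^2\rceil-1$ right singular vectors, together with one constant. This preserves, within a factor $1\pm\varepsilon$, the sum of squared distances to every set that lies in a $j$-dimensional subspace. We derive their theorem from one identity and one use of the Eckart–Young theorem, applied to the input matrix after rescaling its discarded singular values. The proof needs only $\lceil j/\varepsilon^2+2j/\varepsilon\rceil$ singular vectors. We show that this number is exactly optimal for the construction, already for $k$-means queries.

## 1 Introduction

Large data sets often have many features, while the models fitted to them are low dimensional. A set of $k$ cluster centers spans at most $k$ dimensions, and $k$ lines span at most $2k$. One would therefore like to discard most dimensions before the analysis starts. The difficulty is that the subspace containing the model is not known at that time, so the reduced data has to serve all candidate models at once.

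The main theorem of Feldman, Schmidt and Sohler [FSS18, Theorem 22] says that the truncated singular value decomposition achieves this, provided that the cost of the truncation is kept as an additive constant. This is the step that makes the sizes of their coresets for $k$-means and projective clustering independent of the dimension.

In this paper we give a short proof of that theorem. We first fix an arbitrary assignment of the input points to points of the model. The error of the reduction is then a *linear* function of the assigned points, and the cost is a *quadratic* function of them. The two are compared by completing a square.

Section 2.2 states the results precisely and relates them to earlier work. The proof is in Section 3 and does not depend on the later sections.

## 2 Preliminaries

**Matrix notation.** The input points are the rows $A_{1*},\dots,A_{n*}$ of a matrix $A\in\mathbb R^{n\times d}$. We write $\langle M,N\rangle=\operatorname{tr}(M^TN)$ and $\|M\|_F^2=\langle M,M\rangle$. Fix a singular value decomposition (SVD) $A=\sum_i\sigma_iu_iv_i^T$ with $\sigma_1\ge\sigma_2\ge\dots\ge0$. Singular values with index above $\min\{n,d\}$ are taken to be zero. For an integer $m\ge1$, let

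$$A^{(m)}=\sum_{i\le m}\sigma_iu_iv_i^T,\qquad R=A-A^{(m)},\qquad \Delta=\|R\|_F^2 .$$

Thus $\|A\|_F^2=\sum_i\sigma_i^2=\|A^{(m)}\|_F^2+\Delta$.

**Distances.** For $M\in\mathbb R^{n\times d}$ and a non-empty set $C\subseteq\mathbb R^d$, let $\operatorname{dist}^2(M,C)=\sum_i\inf_{c\in C}\|M_{i*}-c\|_2^2$. An *assignment to $C$* is an $n\times d$ matrix whose rows all belong to $C$. Its rows can be chosen independently, so

$$\operatorname{dist}^2(M,C)=\inf\big\{\|M-Z\|_F^2 : Z\text{ is an assignment to }C\big\}.\tag{1}$$

**Subspaces.** All subspaces are linear. If $L$ is spanned by the orthonormal columns of $X$, then $\operatorname{dist}^2(M,L)=\|M\|_F^2-\|MX\|_F^2$. Our only tool is the textbook optimality of the SVD, which [FSS18] uses as well. We include its standard proof.

**Claim 1 (Eckart–Young [EY36]).** *Let $B\in\mathbb R^{n\times d}$ have singular values $\beta_1\ge\beta_2\ge\cdots$, and let $Z\in\mathbb R^{n\times d}$ have rank at most $j$, where $1\le j\le d$. Then*

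$$\|B\|_F^2-\|B-Z\|_F^2\le\beta_1^2+\dots+\beta_j^2 .$$

**Proof:** Let $X\in\mathbb R^{d\times j}$ have orthonormal columns whose span $L$ contains the rows of $Z$. The left side is at most $\|B\|_F^2-\operatorname{dist}^2(B,L)=\|BX\|_F^2=\sum_{i=1}^d\beta_i^2p_i$. Here $p_i=\|X^Tw_i\|_2^2$, and $w_1,\dots,w_d$ are the right singular vectors of $B$. The weights $p_i$ lie in $[0,1]$ and add up to $j$. Such a weighted sum is largest when the first $j$ weights equal $1$. $\square$

### 2.1 Earlier Analyses of the Dimensionality Reduction

The proof in [FSS18] takes a subspace $L\supseteq C$ and splits the cost into a part orthogonal to $L$ and a part inside $L$. The first part is controlled by their result on subspace approximation (Lemmas 14 and 15 and Corollary 16 there). For the second part, they show that the projections of $A$ and $A^{(m)}$ on $L$ are close (Corollary 20) and apply a weak triangle inequality for squared distances (Corollary 21). Three error terms are then balanced against each other.

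Balcan, Kanchanapally, Liang and Woodruff [BKLW14] use the same decomposition in a distributed setting. Sohler and Woodruff [SW18] obtain a variant for all powers $p\ge1$ of the distance, with a different subspace and an extra coordinate. Their proof also combines an orthogonal decomposition with a bound on how far the projected points move.

Cohen, Elder, Musco, Musco and Persu [CEM+15] show that $m=\lceil j/\varepsilon\rceil$ preserves the cost of all orthogonal projections of rank $j$; see also [MM20]. This covers subspace queries. It also covers the $k$-means cost of every *partition*, when the centers are recomputed from the reduced data. It does not cover a prescribed set $C$, and Section 4 shows that their bound fails in that setting.

### 2.2 Our results and closely related work

We obtain

- the theorem of [FSS18] for all $m\ge j/\varepsilon^2+2j/\varepsilon$, which includes the whole original range (Theorem 3),
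- a counterexample with $j$ centers for every smaller $m$ (Theorem 4), and
- from the same lemma, the known coreset of size $\lceil j/\varepsilon\rceil$ for subspace queries (Theorem 5).

The closest relatives of our Lemma 2 come from the study of iterative hard thresholding. Shen and Li [SL16] give a tight bound on how much truncating a vector can increase its distance to a sparser vector. They minimize a quadratic whose optimum is a rescaled piece of the discarded part. Then they compare averages of large and small entries, as we do below; such averaging is also used in [CEM+15].

Liu and Barber [LB18] determine the *relative concavity* of hard thresholding, first for vectors and then for matrices. In our notation their bound reads $2\langle R,Z\rangle\le\sqrt{j/m}\,\|A^{(m)}-Z\|_F^2$ for $Z$ of rank at most $j\le m$. It could replace Lemma 2 at the price of a slightly larger $m$. As we recall it, their passage from vectors to matrices also completes a square and takes a best low-rank approximation, so we claim no priority for that device.

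Our contribution is to reduce the theorem of [FSS18] to a single inequality of this kind, and to prove that inequality directly, with no vector case and no case analysis of supports. We have not seen this reduction, or the exact threshold for $m$, in the literature.

## 3 Dimensionality Reduction for Shapes in a $j$-Dimensional Subspace

For a fixed assignment $Z$, the error of the reduction will turn out to be $2\langle R,Z\rangle$. The following lemma compares this with the cost $\|A-Z\|_F^2$. The idea is that subtracting a linear term from the cost only moves the center of the quadratic, from $A$ to a matrix with the same singular vectors.

**Lemma 2.** *Let $j\in[1,d]$ and $m\ge j$ be integers, and let $t\in\mathbb R$ satisfy $(1+t)^2\le1+m/j$. Then every $Z\in\mathbb R^{n\times d}$ of rank at most $j$ satisfies*

$$2t\,\langle R,Z\rangle\le\|A-Z\|_F^2 .$$

**Proof:** Let $B=A+tR$. Up to order, its squared singular values are $\sigma_i^2$ for $i\le m$ and $(1+t)^2\sigma_i^2\le\sigma_i^2+\frac mj\sigma_i^2$ for $i>m$. Hence any $j$ of them add up to at most

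$$\sum_{i=1}^{j}\sigma_i^2+\frac mj\sum_{i=m+1}^{m+j}\sigma_i^2\;\le\;\sum_{i=1}^{j}\sigma_i^2+\sum_{i=j+1}^{m+j}\sigma_i^2\;\le\;\|A\|_F^2 ,$$

where the first inequality holds because the last $j$ of the $m$ numbers $\sigma_{j+1}^2\ge\dots\ge\sigma_{m+j}^2$ have at most the average of all $m$. Claim 1 now gives

$$\|A\|_F^2\;\ge\;\|B\|_F^2-\|B-Z\|_F^2\;=\;2\langle A,Z\rangle+2t\langle R,Z\rangle-\|Z\|_F^2 ,$$

which rearranges to the statement. $\square$

**Theorem 3 (Dimensionality reduction).** *Let $A\in\mathbb R^{n\times d}$, let $j\in[1,d]$ be an integer, and let $\varepsilon\in(0,1]$. Let $m\ge j/\varepsilon^2+2j/\varepsilon$ be an integer. Then every non-empty set $C$ that lies in a $j$-dimensional subspace of $\mathbb R^d$ satisfies*

$$\Big|\operatorname{dist}^2(A^{(m)},C)+\|A-A^{(m)}\|_F^2-\operatorname{dist}^2(A,C)\Big|\le\varepsilon\cdot\operatorname{dist}^2(A,C).$$

**Proof:** Let $Z$ be any assignment to $C$, so $Z$ has rank at most $j$. Expanding the squares and using $\|A^{(m)}\|_F^2+\Delta=\|A\|_F^2$, we get

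$$\|A^{(m)}-Z\|_F^2+\Delta=\|A-Z\|_F^2+2\langle R,Z\rangle .$$

By the choice of $m$ we have $m\ge j$ and $(1\pm1/\varepsilon)^2\le1+m/j$. Lemma 2 with $t=\pm1/\varepsilon$ therefore gives $|2\langle R,Z\rangle|\le\varepsilon\|A-Z\|_F^2$, that is,

$$(1-\varepsilon)\|A-Z\|_F^2\;\le\;\|A^{(m)}-Z\|_F^2+\Delta\;\le\;(1+\varepsilon)\|A-Z\|_F^2 .\tag{2}$$

Take the infimum over $Z$ in all three terms and apply (1). $\square$

### 3.1 Discussion

Theorem 22 of [FSS18] draws the same conclusion for $\lceil8j/\varepsilon^2\rceil-1\le m\le\min\{n,d\}-1$. For $\varepsilon\le1$ and $j\ge1$ we have

$$\lceil8j/\varepsilon^2\rceil-1\;\ge\;7j/\varepsilon^2\;\ge\;j/\varepsilon^2+2j/\varepsilon ,$$

so Theorem 3 contains it in full. It can be substituted wherever that theorem is used, in particular in the coreset constructions for $k$-means and projective clustering. We do not change the sampling steps of those constructions.

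The proof does not split the cost along a subspace containing $C$, and it needs neither a prior result for subspace queries nor a triangle inequality. There is one error term, and it is computed exactly. Closest points are never selected, so $C$ need not be closed. Since (2) holds for each assignment separately, the guarantee also survives any restriction on the allowed assignments, such as bounds on the cluster sizes.

## 4 A Matching Lower Bound for $k$-Means Queries

We next show that the short proof loses nothing. In the example, all singular values are comparable, but the cluster structure lies entirely in the discarded directions.

**Theorem 4 (Tightness).** *Let $j,m\ge1$ be integers and $\varepsilon\in(0,1]$, with $m<j/\varepsilon^2+2j/\varepsilon$. Then there are a matrix $A$ and a set $C$ of $j$ points such that*

$$\operatorname{dist}^2(A^{(m)},C)+\|A-A^{(m)}\|_F^2>(1+\varepsilon)\cdot\operatorname{dist}^2(A,C).$$

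**Proof:** Choose a real number $s$ with $m<s<j/\varepsilon^2+2j/\varepsilon$. Let $e_1,\dots,e_{m+j}$ be the standard basis of $\mathbb R^{m+j}$, and let $A$ have the $n=2mj$ rows

$$\pm\sqrt s\,e_i+\sqrt j\,e_{m+\ell},\qquad 1\le i\le m,\quad 1\le\ell\le j .$$

The columns of $A$ are pairwise orthogonal. The first $m$ have squared norm $2js$, and the others have the smaller squared norm $2jm$. Hence $A^{(m)}$ is unique and is obtained by setting the last $j$ columns to zero. In particular, $\Delta=nj$.

Let $C=\{(1+1/\varepsilon)\sqrt j\,e_{m+\ell}:1\le\ell\le j\}$. A row of $A$ is closest to the center with the same index $\ell$, and a row of $A^{(m)}$ is equally far from all centers. Thus

$$\operatorname{dist}^2(A,C)=n\Big(s+\frac j{\varepsilon^2}\Big),\qquad \operatorname{dist}^2(A^{(m)},C)+\Delta=n\Big(s+j\big(1+\tfrac1\varepsilon\big)^2+j\Big).$$

The difference is $n(2j+2j/\varepsilon)$. This exceeds $\varepsilon\cdot\operatorname{dist}^2(A,C)=n(\varepsilon s+j/\varepsilon)$, because $\varepsilon s<j/\varepsilon+2j$. $\square$

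Taking $j=k$ in Theorems 3 and 4, the least $m$ for which $(A^{(m)},\Delta)$ answers all $k$-means queries within a factor $1\pm\varepsilon$, on all inputs, is exactly $\lceil k/\varepsilon^2+2k/\varepsilon\rceil$. This is a statement about the truncated SVD with this constant $\Delta$, and not about other summaries of the data.

## 5 Coresets for Subspace Queries

When the query is itself a subspace, fewer singular vectors suffice and the number of points can be reduced as well. The construction below is that of [FSS18, Theorem 17], with the value of $m$ from [CEM+15]. We show that its guarantee is another instance of Lemma 2.

> **Algorithm 1:** PCA-Coreset$(A,j,\varepsilon)$
>
> **Input:** $A\in\mathbb R^{n\times d}$, an integer $j\in[1,d]$, and $\varepsilon\in(0,1]$.
>
> **Output:** A pair $(S,\Delta)$ as in Theorem 5.
>
> 1. Set $m\gets\lceil j/\varepsilon\rceil$ and compute an SVD of $A$.
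> 2. Let $S$ have the rows $\sigma_iv_i^T$ for $i\le\min\{m,n,d\}$.
> 3. Return $S$ and $\Delta=\sum_{i>m}\sigma_i^2$.

**Theorem 5 (Coreset for subspace queries [FSS18, CEM+15]).** *The matrix $S$ returned by Algorithm 1 has at most $\lceil j/\varepsilon\rceil$ rows, and every $j$-dimensional subspace $L$ satisfies*

$$\operatorname{dist}^2(A,L)\le\operatorname{dist}^2(S,L)+\Delta\le(1+\varepsilon)\cdot\operatorname{dist}^2(A,L).$$

**Proof:** Let the orthonormal columns of $X$ span $L$. From $A^TA=S^TS+R^TR$ we get

$$\operatorname{dist}^2(S,L)+\Delta-\operatorname{dist}^2(A,L)=\|AX\|_F^2-\|SX\|_F^2=\|RX\|_F^2\ge0 .$$

Apply Lemma 2 with $t=\sqrt{1+m/j}-1$ and $Z=(A+tR)XX^T$. Since $R^TA=R^TR$, it reads

$$2t(1+t)\|RX\|_F^2\le\operatorname{dist}^2(A,L)+t^2\|RX\|_F^2 .$$

As $2t+t^2=m/j\ge1/\varepsilon$, we conclude that $\|RX\|_F^2\le\varepsilon\cdot\operatorname{dist}^2(A,L)$. $\square$
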